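# Euler-like vector fields via rays, and a short proof of the isotropic embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Meinrenken's two theorems on weighted tubular neighbourhoods: a weighted Euler-like vector field $X$ determines a unique maximal tubular neighbourhood embedding, and a symplectic form near an isotropic submanifold is isomorphic to its weighted quadratic approximation. We construct the embedding like an exponential map, from the solutions of $t\dot\gamma=X(\gamma)$. This needs neither a deformation space nor a Moser calculation. For the second theorem, we show that the Liouville field of the ordinary, unweighted Poincaré primitive is already weighted Euler-like.

## 1. Results and previous work

Let $N\subset M$ be a closed submanifold. A subbundle $F\subset\nu(M,N)$, or more generally a weighting along $N$, determines a weighted normal bundle $\nu_{\mathcal W}(M,N)$ with Euler vector field $\mathcal E$. The definitions are recalled in Section 2. We prove both main theorems of [M, §5.4–5.5].

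**Theorem A.** *Let $X$ be a weighted Euler-like vector field on $M$.*

1. *There is a tubular neighbourhood embedding $\varphi\colon O\to M$, with $O\subset\nu_{\mathcal W}(M,N)$, such that $\varphi^*X=\mathcal E$. Every other such embedding is a restriction of $\varphi$.*
2. *Its image consists of the points whose backward $X$-trajectory converges to a point of $N$. If $X$ is complete, then $O=\nu_{\mathcal W}(M,N)$.*
3. *Suppose a weighted morphism $\Phi\colon M'\to M$ relates a weighted Euler-like field $X'$ to $X$. Then $\nu_{\mathcal W}(\Phi)(O')\subset O$ and $\Phi\circ\varphi'=\varphi\circ\nu_{\mathcal W}(\Phi)$.*

**Theorem B.** *Let $N$ be a closed isotropic submanifold of a symplectic manifold $(M,\omega)$, weighted by $F=TN^\omega/TN$. Then $\omega$ has degree $2$, its approximation $\omega_{[2]}$ is symplectic, and there is a tubular neighbourhood embedding $\varphi\colon O\to M$ with $\varphi^*\omega=\omega_{[2]}$.*

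No compactness is assumed. We prove Theorem A for weightings of any order, since the proof is the same.

### Known proofs

The unweighted Theorem A is due to Bursztyn, Lima and Meinrenken [BLM]. They choose a preliminary tubular neighbourhood and correct it by a Moser argument. Haj Saeedi Sadegh and Higson [HH] gave a proof using a flow on the deformation space; see also [BBLM].

Meinrenken [M] states the order-two weighted theorem and indicates that either method extends to it. Loizides and Meinrenken [LM, Theorem 5.6] prove it for all orders using weighted deformation spaces. For $N$ a point, see also [AGR] and the recent proof of Qiu [Q], which uses formal normalization and Chen's equivalence theorem.

Theorem B is Meinrenken's form of Weinstein's isotropic embedding theorem [W], with a canonical local model. The proof in [M] first shows that $\omega_{[2]}$ is nondegenerate. It then chooses a preliminary weighted tubular neighbourhood, applies the weighted homotopy operator, and invokes Theorem A.

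### What is new

The theorems are known; the contribution is their proof, which rests on two observations.

* Each weighted normal vector $v$ is the leading term of exactly one maximal solution $\gamma_v$ of $t\dot\gamma=X(\gamma)$. We set $\varphi(v)=\gamma_v(1)$. Theorem A then follows as the basic properties of the Riemannian exponential map follow from uniqueness of geodesics.
* If $\alpha$ is the usual radial primitive of $\omega$ in *any ordinary* tubular neighbourhood, the field defined by $\iota_X\omega=2\alpha$ is *weighted* Euler-like.

The following steps are thereby removed.

| Task | Earlier proofs | Here |
|---|---|---|
| Making the construction global | Deformation space, or a preliminary tubular neighbourhood | The curves $\gamma_v$ are intrinsic |
| Proving $\varphi^*X=\mathcal E$ | Moser identity, or a commutator of lifted fields | Replace $t$ by $at$ |
| Proving $\nu_{\mathcal W}(\varphi)=\mathrm{id}$ | Separate analysis of the flow along $N$ | It is the initial condition |
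| Finding a suitable primitive | Weighted tubular neighbourhood and homotopy operator | The ordinary Poincaré lemma |
| Nondegeneracy of $\omega_{[2]}$ | Proved beforehand, as an input | A consequence |

Several ingredients have precedents. The substitution in Lemma 1 is classical for singular equations of Briot–Bouquet type. The resulting equation (5) is a coordinate form of the vector field integrated in [BLM] and [HH]. After constructing the unweighted embedding, [BLM] prove its uniqueness by recovering normal vectors from trajectories; here that relation is the construction. Descriptions of weightings by curves appear in [LM] and [H].

The proofs below use only standard manifold theory: Taylor's formula, the basic theorem on smooth ODEs and, for Theorem B, ordinary tubular neighbourhoods and Cartan calculus. They use no result of the papers just cited.

## 2. Definitions

This section spells out the terms in the two theorems.

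**Weightings.** A *weighting* along $N$ is a filtration $C^\infty_M=\mathcal A_0\supset\mathcal A_1\supset\cdots$ by sheaves of ideals, trivial off $N$, with the following local form. Near each point of $N$ there is a *weighted chart* $x_1,\dots,x_n$, with integer weights $w_i\ge0$, such that:

* $N$ is the common zero set of the coordinates of positive weight;
* $\mathcal A_k$ is generated by the monomials $x^s$ with $s\cdot w\ge k$.

We say that sections of $\mathcal A_k$ have *degree $k$*, and put $\mathcal A_k=\mathcal A_0$ for $k<0$. Clearly $\mathcal A_k\mathcal A_l\subset\mathcal A_{k+l}$ and $\partial_i\mathcal A_k\subset\mathcal A_{k-w_i}$. A *weighted morphism* is a smooth map whose pullback preserves degrees.

In [M], the filtration comes from a subbundle $F=\widetilde F/TN$ of the normal bundle. It is generated in degrees $1$ and $2$ by
$$\mathcal I=\{f: f|_N=0\},\qquad \mathcal J=\{f\in\mathcal I: df|_{\widetilde F}=0\}.$$
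Choose coordinates $(x,y,z)$ with $N=\{y=z=0\}$ and $\widetilde F=\ker dz$ along $N$. Taylor's formula gives $\mathcal I=(y_b,z_c)$ and $\mathcal J=(y_by_{b'},z_c)$. So this is a weighting, with weights $0,1,2$. The choice $F=\nu(M,N)$ gives the unweighted case.

In a weighted chart put $\kappa_t(u)=(t^{w_1}u_1,\dots,t^{w_n}u_n)$. For $f\in\mathcal A_k$,
$$f(\kappa_tu)=t^k\tilde f(t,u),\qquad \tilde f\text{ smooth, including at }t=0, \tag{1}$$
on the open set of $(t,u)$ for which $\kappa_tu$ lies in the chart. Indeed, if $f=\sum g_sx^s$, then $\tilde f=\sum t^{s\cdot w-k}g_s(\kappa_tu)u^s$. The *leading part*
$$f_{[k]}(u)=\tilde f(0,u)=\sum_{s\cdot w=k}g_s(\kappa_0u)\,u^s$$
vanishes identically exactly when $f\in\mathcal A_{k+1}$.

**The weighted normal bundle.** By definition, $P=\nu_{\mathcal W}(M,N)$ is the set of real characters of $\bigoplus_{k\ge0}\mathcal A_k(M)/\mathcal A_{k+1}(M)$. On the degree-zero part $C^\infty(N)$, a character is evaluation at a point, its *base point*. By bump functions, the character depends only on germs at that point.

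In a chart $V$, leading parts identify the graded algebra with the polynomials in the positive-weight coordinates over $C^\infty(V\cap N)$. The characters over $V\cap N$ are therefore the evaluations $f\mapsto f_{[k]}(u)$, with $u\in(V\cap N)\times\mathbb R^{\operatorname{codim}N}$. These are the charts of $P$, and they define its weighting along the zero section $N$.

Thus $f_{[k]}$ is intrinsically a function on $P$. The dilations of $P$, and the map induced by a weighted morphism $\Phi$, are characterized by
$$f_{[k]}\circ\kappa_t=t^kf_{[k]},\qquad f_{[k]}\circ\nu_{\mathcal W}(\Phi)=(\Phi^*f)_{[k]}.$$
The Euler field is $\mathcal E_v=\frac{d}{dt}\big|_{t=1}\kappa_tv$.

**Euler-like fields.** A vector field $X$ on $M$ is *weighted Euler-like* if $(X-k)\mathcal A_k\subset\mathcal A_{k+1}$ for all $k\ge0$. Equivalently, it preserves the filtration and induces $\mathcal E$ on $P$. By the Leibniz rule, $\sum w_ix_i\partial_i$ is weighted Euler-like in any weighted chart.

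**Leading terms of curves.** A curve $\gamma\colon(0,b)\to M$ has *leading term* $v\in P$ if
$$\lim_{t\downarrow0}t^{-k}f(\gamma(t))=f_{[k]}(v)\qquad\text{for all }k\ge0,\ f\in\mathcal A_k(M).$$
A curve has at most one leading term. In a weighted chart around the base point of $v$, the condition is equivalent to
$$\gamma(t)=\kappa_tu(t)\ \text{ for small }t,\qquad \lim_{t\downarrow0}u(t)=v. \tag{2}$$
Indeed, (2) implies the condition by (1). Conversely, the case $k=0$ shows that $\gamma(t)$ tends to the base point. Taking $f=x_i$, cut off away from that point, then gives (2).

**Tubular neighbourhoods.** Let $O\subset P$ be an open neighbourhood of $N$ which is *star-shaped*: $\kappa_tO\subset O$ for $0\le t\le1$. An open embedding $\varphi\colon O\to M$ is a *tubular neighbourhood embedding* if it is a weighted morphism with $\nu_{\mathcal W}(\varphi)=\mathrm{id}$. Written out, this means that $\varphi^*f-f_{[k]}$ has degree $k+1$ whenever $f$ has degree $k$.

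By (1) and induction on $k$, a function $g$ on $O$ has degree $k+1$ exactly when $g(\kappa_tv)=o(t^k)$ for every $v\in P$. So the condition on $\varphi$ is equivalent to:
$$\text{for every }v\in P,\text{ the curve }t\mapsto\varphi(\kappa_tv)\text{ has leading term }v. \tag{3}$$

**Forms.** A form $\beta$ has *degree $k$* if it is locally a sum of terms $f_0\,df_1\wedge\dots\wedge df_q$ with $f_j\in\mathcal A_{k_j}$ and $\sum k_j=k$. Replacing each $f_j$ by $(f_j)_{[k_j]}$ gives a form $\beta_{[k]}$ on $P$. It is independent of the presentation, because by (1) it equals $\lim_{t\to0}t^{-k}\kappa_t^*\beta$ in any weighted chart.

## 3. Proof of Theorem A

A *ray* is a curve $\gamma\colon(0,b)\to M$, with $0<b\le\infty$, such that
$$t\dot\gamma(t)=X(\gamma(t)). \tag{4}$$
This says that $s\mapsto\gamma(e^s)$ is an integral curve of $X$. Hence every ray has a unique maximal extension, and two rays that agree at one time agree on their common domain. We write $\mathrm{Fl}_s$ for the flow of $X$, with $\frac{d}{ds}\mathrm{Fl}_s=X\circ\mathrm{Fl}_s$.

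**Lemma 1.** *Every $v\in P$ is the leading term of exactly one maximal ray $\gamma_v$. Given $v_0\in P$ and sufficiently small $\varepsilon>0$, the map $v\mapsto\gamma_v(\varepsilon)$ is a diffeomorphism from a neighbourhood of $v_0$ onto an open subset of $M$.*

*Proof.* Work in a weighted chart around the base point. We have $Xx_i=w_ix_i+r_i$ with $r_i\in\mathcal A_{w_i+1}$. By (1), $r_i(\kappa_tu)=t^{w_i+1}R_i(t,u)$ with $R_i$ smooth. Substituting $\gamma(t)=\kappa_tu(t)$ in (4) gives
$$w_it^{w_i}u_i+t^{w_i+1}\dot u_i=w_it^{w_i}u_i+t^{w_i+1}R_i(t,u).$$
By (2), the rays with leading term $v$ thus correspond, for small $t$, to the solutions of
$$\dot u=R(t,u),\qquad u(0)=v. \tag{5}$$
(A solution for $t>0$ that tends to $v$ satisfies the integral form of (5).)

This is a smooth initial value problem. It has a unique solution, and for small $\varepsilon$ its evolution map $v\mapsto u(\varepsilon)$ is a diffeomorphism near $v_0$. Composing with the diffeomorphism $\kappa_\varepsilon$ proves the last claim. ∎

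Define
$$O=\{v\in P:\gamma_v(1)\text{ is defined}\},\qquad \varphi(v)=\gamma_v(1).$$

**Scaling.** For $a>0$, the curve $t\mapsto\gamma_v(at)$ is a maximal ray with leading term $\kappa_av$. It therefore equals $\gamma_{\kappa_av}$. Hence
$$\varphi(\kappa_av)=\gamma_v(a), \tag{6}$$
each side being defined exactly when the other is.

For $p\in N$ we have $\kappa_ap=p$, so $\gamma_p$ is constant and $\varphi(p)=p$. Thus $O$ contains $N$, and by (6) it is star-shaped. Equation (6) also gives (3).

**Embedding.** Let $v_0\in O$ and take $\varepsilon<1$ as in Lemma 1. Near $v_0$,
$$\varphi(v)=\mathrm{Fl}_{-\log\varepsilon}\bigl(\gamma_v(\varepsilon)\bigr),$$
and both sides have the same domain. So $O$ is open and $\varphi$ is a local diffeomorphism. If $\varphi(v_1)=\varphi(v_2)$, the two rays agree at time $1$. They then coincide, and so do their leading terms $v_1$ and $v_2$.

Thus $\varphi$ is a tubular neighbourhood embedding. Differentiating (6) at $a=1$ gives $\varphi^*X=\mathcal E$.

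**Uniqueness and maximality.** Let $\psi\colon O_1\to M$ be a tubular neighbourhood embedding with $\psi^*X=\mathcal E$, and let $v\in O_1$. Then $t\mapsto\psi(\kappa_tv)$ is a ray defined beyond $t=1$. By (3) its leading term is $v$. Hence $v\in O$ and $\psi(v)=\varphi(v)$.

**Image.** As $s\to-\infty$, the point $\mathrm{Fl}_s(\varphi(v))=\gamma_v(e^s)$ tends to the base point of $v$. Conversely, if the backward trajectory of $m$ converges to a point of $N$, it meets the open set $\varphi(O)\supset N$. So $m$ lies on some maximal ray $\gamma_v$, and $m\in\varphi(O)$ by (6). If $X$ is complete, maximal rays are defined on $(0,\infty)$, so $O=P$.

**Functoriality.** If $\gamma$ is a ray of $X'$ with leading term $v$, then by the definitions $\Phi\circ\gamma$ is a ray of $X$ with leading term $\nu_{\mathcal W}(\Phi)(v)$. Evaluating at $t=1$ gives part 3. ∎

## 4. Proof of Theorem B

Using any ordinary tubular neighbourhood, we may assume that $M$ is a vector bundle with zero section $N$. Then $F$ is a subbundle of $M$. Let $\mu_t$ be ordinary scalar multiplication and $Y$ the ordinary Euler field. The usual radial primitive of $\omega$ is
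$$\alpha_m(\xi)=\int_0^1\omega\Bigl(\tfrac{d}{dt}\mu_t(m),\,T\mu_t(\xi)\Bigr)\,dt,\qquad \xi\in T_mM.$$
It satisfies
$$d\alpha=\omega,\qquad \alpha_p=0\ \ (p\in N),\qquad \alpha(Y)=0. \tag{7}$$
The first identity is the homotopy formula, since $\mu_0^*\omega=0$ by isotropy. The second holds because $\mu_t$ fixes $N$. The third holds because $T\mu_t(Y_m)=t\frac{d}{dt}\mu_t(m)$.

**Proposition 2.** *The form $\alpha$ has degree $2$, and the vector field $X$ defined by $\iota_X\omega=2\alpha$ is weighted Euler-like.*

*Proof.* Both claims are local along $N$. Choose vector bundle coordinates $x_1,\dots,x_n$ in which $F$ is cut out by some of the linear fibre coordinates. Give these weight $2$, the other fibre coordinates weight $1$, and the base coordinates weight $0$. This is a weighted chart. Along $N$, the $\partial_i$ with $w_i=0$ span $TN$, and those with $w_i\le1$ span $TN^\omega$. Write
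$$\alpha=\sum a_i\,dx_i,\qquad E=\sum w_ix_i\partial_i,$$
and define Hamiltonian vector fields by $\iota_{H_f}\omega=df$.

*Step 1: $a_i\in\mathcal A_{2-w_i}$, so $\alpha$ has degree $2$.* By (7), all $a_i$ lie in $\mathcal I$. It remains to show that $a_i\in\mathcal J$ when $w_i=0$. For such $i$, and for $w_j\le1$,
$$\partial_ja_i=\omega(\partial_j,\partial_i)+\partial_ia_j=0\quad\text{on }N,$$
because $\partial_j\in TN^\omega$, $\partial_i\in TN$ and $a_j|_N=0$.

*Step 2: $H_{x_i}\mathcal A_k\subset\mathcal A_{k+w_i-2}$.* Since $(TN^\omega)^\omega=TN$, a function $f\in\mathcal I$ lies in $\mathcal J$ exactly when $H_f$ is tangent to $N$. Hence the Poisson bracket satisfies $\{\mathcal J,\mathcal I\}\subset\mathcal I$. Brackets of vector fields tangent to $N$ are tangent to $N$, so also $\{\mathcal J,\mathcal J\}\subset\mathcal J$.

It follows that $H_{x_i}x_j\in\mathcal A_{w_i+w_j-2}$, this being vacuous when $w_i+w_j\le2$. The claim now follows from $H_{x_i}=\sum_j(H_{x_i}x_j)\,\partial_j$.

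*Step 3: comparison of $X$ with $E$.* By (7),
$$h:=\alpha(E)=\alpha(E-Y)=\sum_{w_i=2}x_ia_i\in\mathcal A_3.$$
Cartan's formula gives $\iota_{X-E}\,\omega=2\alpha-\mathcal L_E\alpha+dh=\sum\theta_i\,dx_i$, where
$$\theta_i=(2-w_i)a_i-Ea_i+\partial_ih.$$
Since $E$ is weighted Euler-like, Step 1 gives $\theta_i\in\mathcal A_{3-w_i}$. By Step 2, the field $X-E=\sum\theta_iH_{x_i}$ maps $\mathcal A_k$ into $\mathcal A_{k+1}$. So $X$ is weighted Euler-like. ∎

*Proof of Theorem B.* By Proposition 2, $\omega=d\alpha$ has degree $2$, and Theorem A applied to $X$ gives an embedding $\varphi\colon O\to M$. From $\mathcal L_X\omega=2\,d\alpha=2\omega$ we get $\mathcal L_{\mathcal E}\varphi^*\omega=2\varphi^*\omega$. Since $O$ is star-shaped,
$$\varphi^*\omega=t^{-2}\kappa_t^*\varphi^*\omega\quad\text{on }O,\qquad 0<t\le1. \tag{8}$$

For $f\in\mathcal A_k$, the function $\varphi^*f-f_{[k]}$ has degree $k+1$. So by (1), $t^{-k}\kappa_t^*\varphi^*f$ extends smoothly to $t=0$ with value $f_{[k]}$. Apply this to the functions $a_i$ and $x_i$ in the local expression $\omega=\sum da_i\wedge dx_i$. Letting $t\to0$ in (8) gives
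$$\varphi^*\omega=\sum d(a_i)_{[2-w_i]}\wedge d(x_i)_{[w_i]}=\omega_{[2]}.$$

In particular, $\omega_{[2]}$ is symplectic on $O$. It is then symplectic on all of $P$, because $\kappa_t^*\omega_{[2]}=t^2\omega_{[2]}$ and each point of $P$ is moved into $O$ by some $\kappa_t$ with $t>0$. ∎
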